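\documentclass[a4paper,twocolumn]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{BEC Collapse and a Universal Law of Particle Production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it For every solution of the three-dimensional Gross-Pitaevskii equation in a harmonic trap that collapses at a time $T$, we prove that the number of atoms outside the condensate diverges, and that it exceeds a fixed multiple of $(T-t)^{-3/2}$ at times arbitrarily close to $T$. The bound holds both for the squeezed vacuum of Bogoliubov theory and for the exact $N$-body dynamics in the mean field limit. If the collapse is self-similar and linearly stable, the Bogoliubov particle number has exactly this exponent, and almost all the particles occupy a single mode, which represents the fluctuation of the collapse time.}

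\bigskip
When the interaction in a trapped Bose-Einstein condensate (BEC) is suddenly made attractive, the cloud contracts, implodes and ejects atoms, as Donley et al.\ observed \cite{Donley}. Calzetta and Hu \cite{CH} attributed the ejected atoms to vacuum fluctuations squeezed by the condensate. They counted them by replacing the condensate with a homogeneous background, on which each unstable (`frozen') mode grows exponentially, and they noted that this leaves out the shrinking of the cloud. Here we keep the shrinking in full and find how many particles are produced as the implosion is approached.\footnote{Homogeneous condensates were also treated in \cite{Yurovsky}. For trapped ones there are Hartree-Fock-Bogoliubov, truncated Wigner and Gaussian state simulations \cite{Wuster,Pan}. Those of \cite{Wuster} find little depletion at early times, but cannot resolve the implosion in the experimental geometry. Rigorous work on attractive gases \cite{Chong,BDN} bounds the number of excitations from above. The closest result to ours is that of \cite{BDN}, which justifies Bogoliubov theory in two dimensions before $T$ and deduces that the many-body kinetic energy diverges. We know of no earlier lower bound on the depletion of a general collapsing condensate, or determination of its exponent.}

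We set $\hbar$, the atomic mass and the geometric mean of the trap frequencies equal to one. The trap Hamiltonian is $H=-\frac12\nabla^2+V$, with $V=\frac12\sum_j\omega_j^2x_j^2$. The normalized condensate wave function obeys the Gross-Pitaevskii equation (GPE)
\be
i\dot\Phi=h\Phi,\qquad h=H-g|\Phi|^2 .\label{gpe}
\ee
Here $g=4\pi\kappa$ and $\kappa=N|a|/a_{ho}$, for $N$ atoms with scattering length $a<0$ and oscillator length $a_{ho}$. The initial state $\Phi_0$ is any normalized Schwartz function. Unlabelled norms are $L^2$ or operator norms, and $c$, $C$ are positive constants that may depend on the solution.

Let $K=\la\Phi,H\Phi\ra$ and $I=\frac g2\|\Phi\|_4^4$. Eq.~(\ref{gpe}) has a unique maximal solution on an interval $[0,T)$. It remains a Schwartz function and conserves the norm and the energy $E=K-I$. If $T<\infty$, then $K\to\infty$ as $t\to T$ \cite{Cazenave}. This is what we call collapse, and we write $\tau=T-t$. The virial identity
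\[
\frac{d^2}{dt^2}\la x^2\ra=6E-2K-8\la V\ra\le 6E
\]
shows that $\la x^2\ra$ stays bounded up to $T$, and that $E<0$ forces collapse \cite{Glassey}. For the ideal gas ground state in the trap of \cite{Donley}, $\kappa>4.2$ suffices.

With $Q=1-|\Phi\ra\la\Phi|$, define
\be
\mu=\la\Phi,h\Phi\ra=2E-K,\qquad \sigma=\|Q\dot\Phi\| .
\ee
The initial value $\sigma_0$ is positive, since otherwise $\Phi$ would be stationary. For the ideal gas ground state, $\sigma_0^2=(16/\pi)(3^{-3/2}-\frac18)\kappa^2$.

We count the noncondensed atoms in two ways. The first treats them as a test field, as in \cite{CH}:
\be
i\dot\psi=(H-2g|\Phi|^2)\psi-g\Phi^2\psi^\dagger .\label{bog}
\ee
Let $S(t,s)$ propagate the c-number solutions $w$ of this equation. It is real-linear and preserves ${\rm Im}\la w,w'\ra$. Since $i\Phi$ is a solution, ${\rm Re}\la\Phi,w\ra$ is conserved. At fixed atom number, the field orthogonal to the condensate evolves with the symplectic map $S_\perp=Q(t)S(t,0)Q(0)$ \cite{CD}. Every solution with ${\rm Re}\la\Phi,w\ra=0$ satisfies
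\be
Q(t)w(t)=S_\perp Q(0)w(0).\label{proj}
\ee
We check below that the antilinear part of $S$ is Hilbert-Schmidt. Then $S_\perp$ is, up to unitary maps, a direct sum of squeezes ${\rm diag}(e^{r_j},e^{-r_j})$ with $r_1\ge r_2\ge\dots\ge0$. The initial vacuum becomes a product of squeezed vacua \cite{Shale}, with occupations
\be
n_j=\sinh^2r_j,\qquad \tilde n=\sum_jn_j .
\ee

The second count includes all back reaction. Let $\Psi=e^{-iH_Nt}\Phi_0^{\otimes N}$, where
\[
H_N=\sum_iH_i-\frac g{N-1}\sum_{i<j}v_N(x_i-x_j)
\]
and $v_N(x)=b_N^{-3}v(x/b_N)$. The function $v$ is real, even, bounded and compactly supported, with $\int v=1$. We take the mean field limit $b_N\to0$, $Nb_N^3\to\infty$ at fixed $g$. For a given $t$, let $\varphi_N$ be any normalized functions tending to $\Phi(t)$ in $L^2\cap L^3$, and let $n^{(N)}$ be the mean number of atoms outside $\varphi_N$. We define $n_*(t)$ as the infimum of $\liminf_Nn^{(N)}$ over all such choices. Small corrections to the shape of the condensate are therefore not counted as particles.

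Our main result is the following. {\it Let $n$ stand for either $\tilde n$ or $n_*$. For every collapse:

(a) $n\ge c\tau^{-1/2}$ at all times near $T$.

(b) There is a numerical constant $c_*>0$ such that
\be
\limsup_{t\to T}\,(T-t)^{3/2}\,n(t)\ge\frac{c_*}{g\sigma_0^2}.\label{main}
\ee

(c) If the collapse is weak, meaning $K=O(\tau^{-1/2})$, then $n\ge c\tau^{-3/2}$ at all times near $T$. If it is not weak, the left side of (\ref{main}) is infinite.}

No symmetry or profile is assumed.

\paragraph{Squeezing and the Uncertainty Principle}

We first show that both counts obey
\be
\sqrt n+\sqrt{n+1}\ge\max\left\{\frac{\sigma}{\sigma_0},\ \frac{\|Q\partial_j\Phi\|}{d_j}\right\},\label{gain}
\ee
where $d_j=\|\partial_j\Phi_0\|+\omega_j\|x_j\Phi_0\|$.\footnote{Castin and Dum \cite{CD} related depletion to the separation of nearby GPE solutions. The growth of fluctuations along symmetry modes is familiar from phase diffusion \cite{LY}. Pitaevskii and Stringari \cite{PS} used uncertainty relations to bound equilibrium depletion from below. Klaiman and Alon \cite{KA} observed that many-body variances differ from their GPE values even as $N\to\infty$. We combine these ideas with the Mandelstam-Tamm relation \cite{MT}.}

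For the test field, $\|S_\perp\|=e^{r_1}\le\sqrt{\tilde n}+\sqrt{\tilde n+1}$, so it suffices to find solutions that are stretched. Time translation gives the solution $\dot\Phi$. Rigid oscillation in the trap gives the Kohn modes
\be
q\,\partial_j\Phi-i\dot q\,x_j\Phi,\qquad \ddot q=-\omega_j^2q .\label{kohn}
\ee
All of these have ${\rm Re}\la\Phi,w\ra=0$. If we choose $q=1$ and $\dot q=0$ at time $t$, the mode (\ref{kohn}) has initial norm at most $d_j$. Eq.~(\ref{proj}) now gives (\ref{gain}).

For the exact dynamics, fix $t$ and take a subsequence along which $n^{(N)}\to n<\infty$. If there is none, there is nothing to prove. Put
\[
\chi=iQh\Phi/\sigma,\qquad B=|\chi\ra\la\Phi|+|\Phi\ra\la\chi| ,
\]
and ${\cal B}=\sum_iB_i$. We estimate the three quantities in the uncertainty relation
\be
|{\rm Im}\la H_N\Psi,{\cal B}\Psi\ra|\le\Delta H_N\,\Delta{\cal B}.\label{unc}
\ee

The spread $\Delta H_N$ is conserved, so we compute it at $t=0$. Acting on $\Phi_0^{\otimes N}$, $H_N$ takes at most two atoms out of the condensate. The one-atom part has squared norm $N\|Q(H-gv_N*|\Phi_0|^2)\Phi_0\|^2$. The two-atom part has squared norm at most $g^2\|v_N\|^2\|\Phi_0\|_4^4$, which is $o(N)$ because $\|v_N\|^2\propto b_N^{-3}$. Hence
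\[
\Delta H_N=\sqrt N\,(\sigma_0+o(1)).
\]

Next let $P=|\varphi_N\ra\la\varphi_N|$, $P'=1-P$, $c_N=\la\varphi_N,B\varphi_N\ra$ and $\chi_N=P'B\varphi_N$, so that $\|\chi_N\|\le1$ and
\[
B-c_N=|\chi_N\ra\la\varphi_N|+|\varphi_N\ra\la\chi_N|+P'(B-c_N)P'.
\]
Sum each term over the atoms and apply it to $\Psi$. The first takes an atom out of $\varphi_N$ and gives a norm at most $[N(n^{(N)}+1)]^{1/2}$. The second returns an atom and gives at most $[Nn^{(N)}]^{1/2}$. The third operator has norm $o(1)$, because $QBQ=0$ and $c_N\to0$. As no more than $N$ atoms lie outside $\varphi_N$, it gives $o(1)[Nn^{(N)}]^{1/2}$. Thus
\[
\Delta{\cal B}\le\sqrt N\,(\sqrt n+\sqrt{n+1}+o(1)).
\]

Finally, the terms of $H_N$ that do not involve atom 1 commute with $B_1$. By permutation symmetry the left side of (\ref{unc}) is therefore $N|{\rm Im}\la\Psi,\Xi\Psi\ra|$, where
\[
\Xi=[H_1-gv_N(x_1-x_2)]B_1 .
\]
The range of $B$ is spanned by two fixed Schwartz functions, so $\|\Xi\|\le C(1+\|v_N\|)=o(\sqrt N)$. Also $\|\Psi-P_1P_2\Psi\|^2\le2n^{(N)}/N$. We may thus replace $\Psi$ by $P_1P_2\Psi$ with an error $o(1)$. Up to a factor tending to one, this leaves
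\[
\la\varphi_N,HB\varphi_N\ra-g\int\bar\varphi_N\,(B\varphi_N)\,v_N*|\varphi_N|^2 .
\]
By convergence in $L^2\cap L^3$, this tends to $\la h\Phi,\chi\ra=i\sigma$. Eq.~(\ref{unc}) then gives the first bound in (\ref{gain}).

For the second bound, take $\chi\propto Q\partial_j\Phi$ and replace $H_N$ in (\ref{unc}) by the $j$th component of the total momentum. The center of mass is an exact harmonic oscillator, so this component has spread at most $\sqrt Nd_j$ at all times. The operator $\Xi$ becomes $-i\partial_jB_1$, which is bounded, and the rest is unchanged.

\paragraph{Scaling of the Particle Number near Collapse}

By (\ref{gain}),
\be
n\ge\frac{\sigma^2}{4\sigma_0^2}-\frac12 ,\label{nsigma}
\ee
and what remains is a question about the GPE alone. We work so close to $T$ that $\omega_j\tau\le\pi/2$ and $K\ge4|E|$. Then $I\le5K/4$ and $|\mu|\ge K/2$.

We need the trapped version of the rate bound of Cazenave and Weissler \cite{CW},
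\be
K\ge\frac{c_0}{g\sqrt\tau},\label{rate}
\ee
with a numerical constant $c_0$. To prove it, let $0\le u<\tau$ and $f=(e^{-iuH}-1)\Phi(t)$. Then $\|f\|^2\le2uK$ and $\|\nabla f\|^2\le8K$. The inequality $\|f\|_4\le C_1\|f\|^{1/4}\|\nabla f\|^{3/4}$ gives
\[
\|e^{-iuH}\Phi(t)\|_4\le y_0=C_2[(K/g)^{1/4}+\tau^{1/8}K^{1/2}],
\]
with $C_1$, $C_2$ numerical. By Mehler's formula, $e^{-iuH}$ maps $L^{4/3}$ to $L^4$ with norm at most $u^{-3/4}$. Duhamel's formula for $y(u)=\|\Phi(t+u)\|_4$ then yields
\[
y(u)\le y_0+4g\tau^{1/4}\sup_{[0,u]}y^3 .
\]
If $32g\tau^{1/4}y_0^2<1$, continuity keeps $y$ below $2y_0$ up to $T$. Then $K=E+I$ stays bounded, which is impossible. So $g\tau^{1/4}y_0^2\ge1/32$, and (\ref{rate}) follows.

Now $\sum_j\|Q\partial_j\Phi\|^2=2K-2\la V\ra-\la p\ra^2$, where $\la V\ra$ and the mean momentum $\la p\ra$ are bounded. Eqs.~(\ref{gain}) and (\ref{rate}) therefore prove (a).

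The exponent $3/2$ comes from comparing the condensate with its own past. Let $L=24^4$, and take $s<t$ with $K(s)\le K(t)/L$. Put $z(u)=\la\Phi(s),\Phi(u)\ra$, $|z(t)|=\cos\theta$ with $0\le\theta\le\pi/2$, and $K^*=\max_{[s,t]}K$. The GPE with the Schwarz and H\"older inequalities gives
\begin{align}
|\dot z(u)|&\le K(s)^{1/2}K(u)^{1/2}+2I(s)^{1/4}I(u)^{3/4}\nonumber\\
&\le\tfrac18\max\{K(u),K(t)\},\label{zdot}
\end{align}
since $L^{-1/2}+\frac52L^{-1/4}<\frac18$. On the other hand,
\be
i\dot z=\mu z+\la Q\Phi(s),Qh\Phi\ra,\label{zsplit}
\ee
where $Q$, $h$, $\mu$ are taken at time $u$. The last term is at most $\sigma\sqrt{1-|z|^2}$ in modulus. At $u=t$ these two relations give $\frac12K\cos\theta\le\frac18K+\sigma\sin\theta$, so
\be
K(t)\le8\sigma(t)\sin\theta\qquad{\rm if}\ \theta\le\pi/3 .\label{key}
\ee
In words, the phase of the overlap cannot turn as fast as the chemical potential would turn it, and the difference must be made up by a change of shape.

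There are also two upper bounds on the angle,
\be
\sin^2\theta\le\tfrac14(t-s)K^*,\qquad\theta\le\int_s^t\sigma\,du .\label{angle}
\ee
The first follows from $\sin^2\theta\le2|1-z(t)|$ and (\ref{zdot}). The second \cite{AA} follows from (\ref{zsplit}), because the term $\mu z$ does not change $|z|$. Combining (\ref{key}) with the first bound,
\be
\sigma(t)^2\ge\frac{K(t)^2}{16(t-s)K^*}\qquad{\rm if}\ \theta\le\pi/3 .\label{key2}
\ee

For a weak collapse, choose $T-s=\Lambda\tau$. By (\ref{rate}), a large fixed $\Lambda$ ensures $K(s)\le K(t)/L$. Since $K^*\le C\tau^{-1/2}$, the first bound in (\ref{angle}) shows that $\theta\to0$. Then (\ref{key2}) gives $\sigma^2\ge c\tau^{-3/2}$ at all times near $T$. With (\ref{nsigma}), this is the first half of (c).

For an arbitrary collapse and large $j$, let $t_j$ be the first time at which $K=L^j$, and let $\tau_j=T-t_j$. By (\ref{rate}), $L^{2j}\tau_j$ is bounded below. Hence $\tau_j\le L^3\tau_{j+1}$ for infinitely many $j$. For such a $j$ take $s=t_j$ and $t=t_{j+1}$, so that $K^*=K(t)$. If $\theta\le\pi/3$, then (\ref{key2}) and (\ref{rate}) give
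\[
\sigma(t_{j+1})^2\ge\frac{c_0}{16L^3g}\,\tau_{j+1}^{-3/2}.
\]
If $\theta>\pi/3$, the second bound in (\ref{angle}) provides a time $u\in[t_j,t_{j+1}]$ with
\[
\sigma(u)\ge\tau_j^{-1}\ge L^{-3}(T-u)^{-1},
\]
which is stronger for large $j$. This proves (b), with $c_*=c_0/(64L^3)$.

Suppose finally that $\tau^{3/2}n$ is bounded, so that $\sigma\le C\tau^{-3/4}$. For the pair $t_j,t_{j+1}$ we then have $\theta\le4C\tau_j^{1/4}\to0$, and (\ref{key}) gives
\[
L^{j+1}\le32C^2\tau_{j+1}^{-3/4}\tau_j^{1/4}.
\]
In terms of $\zeta_j=L^{2j}\tau_j$ this says $\zeta_{j+1}\le C'\zeta_j^{1/3}$, so the $\zeta_j$ are bounded. On $[t_j,t_{j+1}]$ it follows that $K\le L^{j+1}\le C''\tau^{-1/2}$. The collapse is weak, which completes the proof of (c).

\paragraph{Finiteness of Particle Production before Collapse}

The test field needs no ultraviolet cutoff. Put $W=g\Phi^2$, and suppose that $\|W\|_\infty$, $\|W\|$ and $\|\dot W\|$ are at most $C$ on a time interval of length at most one. {\it Then the antilinear part of $S$ over that interval has a Hilbert-Schmidt norm bounded in terms of $C$ alone}, for any harmonic potential $V\ge0$.

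To see this, start the interval at $t=0$ and write $S=e^{-iHt}(\alpha+\beta)$, with $\alpha$ linear and $\beta$ antilinear. Then
\[
\dot\alpha=G_1\alpha+G_2\beta,\qquad\dot\beta=G_1\beta+G_2\alpha,
\]
where $G_1=2ie^{iHt}|W|e^{-iHt}$, $G_2=ie^{iHt}We^{iHt}{\cal C}$, and ${\cal C}$ is complex conjugation. Both generators are bounded, and hence so are $\alpha$, $\beta$ and $\dot\alpha$.

In a real eigenbasis of $H$, the operator $F=\int_0^tG_2$ has the elements
\[
i\int_0^te^{i(E_l+E_m+1)u}\,[e^{-iu}W_{lm}(u)]\,du .
\]
Integration by parts gains a factor $(E_l+E_m+1)^{-1}\le(E_l+1)^{-1}$. Since $V\ge0$, the kernel of $(H+1)^{-1}$ lies below the free Yukawa kernel, which is square integrable in three dimensions. So $\|(H+1)^{-1}f\|_{HS}\le C_3\|f\|$ for any multiplication operator $f$, with $C_3$ numerical. This bounds $\|F\|_{HS}$. The remainder $\eta=\beta-F\alpha$ vanishes initially and obeys
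\[
\dot\eta=G_1\eta+G_1F\alpha-F\dot\alpha .
\]
Duhamel's formula bounds $\|\eta\|_{HS}$, and with it $\|\beta\|_{HS}$.

To join intervals, note that for any such symplectic map $e^{r_j}$ is the $j$th approximation number, that is, its distance from the real-linear maps of rank less than $j$. Horn's inequality \cite{GK} says that for a product, each partial sum $\sum_{j\le l}r_j$ is at most the total of the same sums for the factors. By majorization, the norm $(\sum_jr_j^2)^{1/2}$ is subadditive under products. It is at most $\|\beta\|_{HS}$, and the projections $Q$ can only lower it. In particular $\tilde n$ is finite for all $t<T$. Together with (a), this shows that {\it the test field particle number diverges exactly at the GPE collapse time}.

\paragraph{Frozen Modes of a Self-Similar Collapse}

Without the trap, the GPE has Zakharov's solution \cite{Zakharov}
\[
Z=\tau^{-1/2-i\nu}R\big((x-x_0)/\sqrt\tau\big),
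\]
whose existence was proved in \cite{DS}. The profile $R$ is smooth and radial and vanishes at infinity. Both $\nabla R$ and $R_0=(\frac12+i\nu+\frac12y\cdot\nabla)R$ are square integrable. We call a trapped collapse {\it self-similar} if $\delta\Phi=\Phi-Z$ satisfies
\be
\tau^{1/2}\|\delta\Phi\|_\infty+\tau^{1/4}\|\nabla\delta\Phi\|+\tau^{3/4}\|\delta\dot\Phi\|\to0 .\label{ss}
\ee
Such a collapse is weak.

Introduce the unitary rescaling
\[
(D_\tau w)(y)=\tau^{3/4+i\nu}w(x_0+\sqrt\tau y).
\]
Let $S_Z$ be the propagator of (\ref{bog}) for the background $Z$ without the trap, and put
\[
M=D_{1/e}S_Z(T-1/e,T-1)D_1^{-1}.
\]
By scale invariance, $M^m$ describes $m$ successive e-foldings of $\tau$. We show below that $M$ is a unitary plus a compact operator. Its spectrum outside the unit circle therefore consists of isolated eigenvalues of finite multiplicity. Shifts of $T$ and $x_0$ supply
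\[
MR_0=e^{3/4}R_0,\qquad M\partial_jR=e^{1/4}\partial_jR .
\]
We call the profile {\it linearly stable} if these four exhaust that spectrum, counting algebraic multiplicity.\footnote{Simulations indicate that generic collapse is self-similar and stable, also without radial symmetry \cite{Landman}, and weak collapse has been observed \cite{Eigen}. Li \cite{Li} proved stability up to finitely many modes without a trap, and mode stability for slightly supercritical nonlinearities. Here (\ref{ss}) and linear stability are hypotheses. They are not used in (a)--(c).}

Write the spectral radius of $M$ as $e^{\gamma/2}$. Eq.~(\ref{bog}) implies $d\|w\|/dt\le g\|Z\|_\infty^2\|w\|$, so $3/2\le\gamma\le2g\|R\|_\infty^2$. Our second result is as follows.

{\it For a self-similar collapse, $\tilde n=O(\tau^{-\gamma-\epsilon})$ for every $\epsilon>0$. If the profile is also linearly stable, then
\be
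\tilde n\sim n_1\sim A\,(T-t)^{-3/2},\qquad A\ge\frac{\|R_0\|^2}{4\sigma_0^2}.\label{law}
\ee
Each of $n_2,n_3,n_4$ lies between $c\tau^{-1/2}$ and $C\tau^{-1/2}$, and $\sum_{j\ge5}n_j=O(\tau^{-\epsilon})$ for every $\epsilon>0$.}

For the proof, fix an integer $m$, now let $\tau_k=e^{-mk}$ and $t_k=T-\tau_k$, and set
\[
M_k=D_{\tau_{k+1}}S(t_{k+1},t_k)D_{\tau_k}^{-1}.
\]
In the variables $s=(t-T)/\tau_k\in[-1,-e^{-m}]$ and $y=(x-x_0)/\sqrt{\tau_k}$, the rescaled background converges uniformly to the self-similar one. The trap becomes a nonnegative quadratic polynomial whose coefficients tend to zero. By (\ref{ss}) and $I=O(\tau^{-1/2})$, the Hilbert-Schmidt estimate applies uniformly to these steps. Subadditivity gives
\be
\sum_jr_j^2\le C\log^2(1/\tau).\label{logs}
\ee

We next show that, uniformly for unit vectors $w$,
\be
\|M_kw\|-\|M^mw\|\to0\qquad(k\to\infty).\label{conv}
\ee
Let $U_k(s)$ be the rescaled trap evolution and $U(s)$ its strong limit, the free evolution. Let ${\cal V}_k(s)$ be the real-linear interaction term of (\ref{bog}), and ${\cal V}(s)$ its limit in norm. Up to unitary factors on the left, $M_k$ and $M^m$ are the final values of the propagators $X_k$ and $X$ generated by $G_k=U_k^{-1}{\cal V}_kU_k$ and $G=U^{-1}{\cal V}U$. It suffices to prove $\|X_k-X\|\to0$.

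Let $J_kw$ be the restriction of $U_k(s)w$ to a fixed ball, regarded as an $L^2$ function of $(s,y)$. Define $J$ likewise from $U$. The part of $J_kJ_k^*$ with $|s-s'|<\delta$ has norm at most $2\delta$. The rest has a bounded kernel on a bounded set, and by Mehler's formula this kernel converges uniformly. So $J$ is compact, and $J_kJ_k^*\to JJ^*$ in norm.

Choose a finite rank projector $\Pi$ with $\|(1-\Pi)J\|<\delta$. The same bound then holds for $J_k$ when $k$ is large. Also $\|\Pi(J_k-J)\|\to0$, because $J_k^*\to J^*$ strongly. Hence $J_k\to J$ in norm.

Since $R$ vanishes at infinity, $\int_{-1}^sG_k$ differs from $J_k^*1_{[-1,s]}{\cal V}J_k$ by an arbitrarily small norm when the ball and $k$ are large. Therefore $\Gamma_k(s)=\int_{-1}^s(G_k-G)$ tends to zero in norm, uniformly in $s$. The identity
\[
X^{-1}X_k-1=X^{-1}\Gamma_kX_k+\!\int\! X^{-1}(G\Gamma_k-\Gamma_kG_k)X_k
\]
proves (\ref{conv}). The same cutoff shows that $X-1=\int GX$ is a norm limit of products of $J^*$ with bounded maps. It is therefore compact, as claimed.

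Taking $m$ large in (\ref{conv}) gives $\|S(t,0)\|=O(\tau^{-\gamma/2-\epsilon})$. Times between the $t_k$ are covered because the propagator over any part of a step is uniformly bounded. Since $\sinh r\le re^r$, Eq.~(\ref{logs}) yields the stated upper bound on $\tilde n$.

Now assume linear stability. Let $Y$ be the $M$-invariant complement of the four eigenvectors. On $Y$ the spectral radius is at most one. Take the exact solutions $w_0=\dot\Phi$ and $w_1,w_2,w_3$ given by (\ref{kohn}) with $q=\cos\omega_j(t-T)$. Put $a_0=3/4$, $a_j=1/4$ and $R_j=\partial_jR$. By (\ref{ss}) and the bound on $\la x^2\ra$,
\be
\tau^{a_i}D_\tau w_i\to R_i\qquad(i=0,\dots,3).\label{modes}
\ee
For large $k$, any solution can thus be decomposed as
\[
D_{\tau_k}w(t_k)=\sum_ic_{ik}D_{\tau_k}w_i(t_k)+f_k,\qquad f_k\in Y .
\]
The projections associated with these decompositions are bounded by a constant $C_0$ independent of $m$. Because the $w_i$ are exact solutions,
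\[
M_kf_k=\sum_i(c_{i,k+1}-c_{ik})D_{\tau_{k+1}}w_i(t_{k+1})+f_{k+1}.
\]
Given $0<\epsilon<1/4$, choose $m$ so that $C_0(\|M^m|_Y\|+1)\le e^{\epsilon m}$. Then (\ref{conv}) gives, for large $k$,
\begin{align*}
\|f_{k+1}\|&\le e^{\epsilon m}\|f_k\|,\\
|c_{i,k+1}-c_{ik}|&\le C\tau_k^{a_i}\|f_k\| .
\end{align*}
So $\|f_k\|\le C\tau_k^{-\epsilon}\|w(0)\|$. The $c_{ik}$ converge to bounded real-linear functionals $\ell_i$ of $w(0)$, with error $O(\tau_k^{a_i-\epsilon})$. Consequently, in operator norm,
\be
S(t,0)=\sum_{i=0}^3w_i(t)\,\ell_i(\cdot)+O(\tau^{-\epsilon}).\label{four}
\ee

The unit vector $D_\tau\Phi$ has supremum $O(\tau^{1/4})$ and so tends weakly to zero. Thus (\ref{modes}) also holds with $Qw_i$ in place of $w_i$. Eq.~(\ref{four}) now gives
\[
e^{r_1}=\big(\|\ell_0Q(0)\|\,\|R_0\|+o(1)\big)\tau^{-3/4},
\]
together with $e^{r_2}=O(\tau^{-1/4})$ and $e^{r_5}=O(\tau^{-\epsilon})$. Comparison with $e^{r_1}\ge\sigma/\sigma_0$ shows that $\|\ell_0Q(0)\|\ge1/\sigma_0$.

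The four $R_i$ are orthogonal by parity. By (\ref{proj}), $S_\perp$ therefore stretches the four-dimensional span of the $Q(0)w_i(0)$ by at least $c\tau^{-1/4}$, so $e^{r_4}\ge c\tau^{-1/4}$. Lastly, $\sum_{j\ge5}n_j\le e^{2r_5}\sum_jr_j^2$, which (\ref{logs}) controls. This proves all the assertions, with
\[
A=\tfrac14\|\ell_0Q(0)\|^2\|R_0\|^2 .
\]

The counting statistics follow at once. The dominant mode is a squeezed vacuum, with number generating function $[1+n_1(1-z^2)]^{-1/2}$, and the other modes hold $o(n_1)$ atoms on average. Setting $z=e^{-u/n_1}$ gives the limit $(1+2u)^{-1/2}$. The number of atoms divided by its mean therefore converges in distribution to the square of a standard Gaussian. This makes precise the large number fluctuations anticipated in \cite{CH}. If the interaction is switched off, the condensate and the fluctuations evolve with the same unitary, and this number is preserved.

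Eq.~(\ref{four}) also has a simple interpretation. Adding $\ell_0\dot\Phi$ to $\sqrt N\Phi$ shifts the collapse in time by $\ell_0/\sqrt N$. In the vacuum this shift has variance $(\Delta T)^2=\|\ell_0Q(0)\|^2/4N$, so (\ref{law}) reads
\be
\tilde n\sim N(\Delta T)^2\sigma^2,\qquad\Delta T\,\sqrt N\sigma_0\ge\tfrac12 .
\ee
The dominant frozen mode is the uncertainty of the collapse time, and the next three are the uncertainty of the collapse point. Heuristically, the linear theory should fail once $\tau$ is as small as $\Delta T\propto N^{-1/2}$.

\medskip
We have replaced the homogeneous estimate of \cite{CH} by a lower bound valid for every collapse, which survives back reaction, and by an asymptotic law for stable self-similar collapse. That the exponent $3/2$ is attained rests on (\ref{ss}) and linear stability, which we have not proved. The constant $c_*$ is far from optimal, and for numerical purposes (\ref{gain}) should be used directly. The $N$-body statements take $N\to\infty$ before $t\to T$, with an interaction range large compared with the interatomic distance. Three-body loss is omitted, so we do not address the jets seen after the implosion, or the measured dependence of the collapse time on the scattering length.

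The cosmological analogy of \cite{CH} nevertheless becomes quantitative. Power law emission is known for self-similar gravitational collapse \cite{MH}, and in inflation the dominant perturbation is a quantum time delay of the background \cite{GP}. In a collapsing condensate such a time delay is forced by the uncertainty principle, and it sets a minimum rate of particle production.

\end{document}
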